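\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{{\operatorname{Li}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The iterated divisor function and the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete asymptotic expansion for $\max_{n\le x}\log d(d(n))$, and we find the exact exponent of the error made in replacing this maximum by a continuous analogue $M(\log x)$. The Riemann hypothesis holds if and only if $\log d(d(n))<M(\log n)$ for all large $n$.
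\end{abstract}

\maketitle

\section{Introduction}

Write $d(n)$ for the divisor function and $\log_k$ for the $k$-fold logarithm, and put
\[
m_1(x)=\max_{n\le x}\log d(n),\qquad m_2(x)=\max_{n\le x}\log d(d(n)).
\]
Wigert found the leading term of $m_1(x)$. Ramanujan \cite{Ra} sharpened it to
\[
m_1(x)=(\log 2)\,\Li(\log x)+O\big(e^{-a\sqrt{\log_2x}}\log x\big)
\]
for some $a>0$, and on the Riemann hypothesis (RH) he expressed the remainder through the zeros of $\zeta(s)$. The study of $m_2(x)$ begins in the same paper. After work of Erd\H os and K\'atai \cite{EK}, Erd\H os and Ivi\'c \cite{EI} and Smati \cite{Sm}, its leading term was found by Buttkewitz, Elsholtz, Ford and Schlage-Puchta \cite{BEFS}. Let
\[
\lambda_j=\log(1+1/j),\qquad Z(s)=\sum_{j\ge1}\lambda_j^s,\qquad c=\sqrt{8Z(2)}=2.7959\ldots.
\]
Their theorem is
\be\label{old}
m_2(x)=\frac{\sqrt{\log x}}{\log_2x}\Big(c+O\Big(\frac{\log_3x}{\log_2x}\Big)\Big).
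\ee
Elsholtz, Technau and Technau \cite{ETT} extended \eqref{old} to other multiplicative functions, with the same error term.

Our aim is to obtain for $m_2(x)$ results of the kind Ramanujan obtained for $m_1(x)$, together with a converse. Let $t_+=\max(t,0)$ and $g(s)=\sum_j(\lambda_j-s)_+$.

\begin{thm}\label{expansion}
There are constants $c_0=c,c_1,c_2,\ldots$ such that, for each fixed $K\ge1$,
\[
m_2(x)=\frac{\sqrt{\log x}}{\log_2x}\bigg(\sum_{k=0}^{K-1}\frac{c_k}{(\log_2x)^k}+O\Big(\frac1{(\log_2x)^K}\Big)\bigg).
\]
The second coefficient is
\[
c_1=c-\frac{16}{c}\int_0^{\log2}g(s)\log\frac{16sg(s)}{c^2}\,ds\ \ge\ (1+\log 2)c.
\]
\end{thm}

To go further we need a function to play the part of $\Li$. We take $\Li(y)=\int_2^ydv/\log v$ for $y\ge2$, and $\Li(y)=0$ for $y<2$. Let $p_i$ be the $i$th prime, and put
\[
C_\pi(A)=\log(p_1\cdots p_A),\qquad C_\Li(A)=\Li^{-1}(A)-2,
\]
both of which are $0$ at $A=0$. For $\Pi\in\{\pi,\Li\}$ and a finite sequence $y_1\ge\cdots\ge y_J\ge2$, define
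\be\label{GX}
\begin{gathered}
G_\Pi=\sum_j\lambda_j\Pi(y_j),\qquad X_\Pi=\int_1^\infty C_\Pi(A_\Pi(v))\,dv,\\
\text{where}\quad A_\Pi(v)=\sum_j(\Pi(y_j)-\Pi(v))_+.
\end{gathered}
\ee
If $q_1\ge q_2\ge\cdots$ are the prime factors of $\prod_j\prod_{p\le y_j}p$, listed with multiplicity, then $A_\pi(v)=\#\{i:q_i>v\}$. Hence $n=\prod_ip_i^{q_i-1}$ satisfies
\be\label{construction}
\log n=X_\pi,\qquad \log d(d(n))=G_\pi.
\ee
This suggests the definition
\[
M(X)=\sup\{G_\Li:X_\Li\le X\},
\]
the supremum being over all such sequences. No primes occur in it. Let $\rho=\beta+i\gamma$ run over the nontrivial zeros of $\zeta(s)$, with multiplicity, and let $\Theta=\sup\beta$.

\begin{thm}\label{error}
For some $a>0$ we have
\[
m_2(x)-M(\log x)\ll\min\Big\{\sqrt{\log x}\,e^{-a(\log_2x)^{3/5}(\log_3x)^{-1/5}},\ (\log x)^{\Theta/2}(\log_2x)^2\Big\}.
\]
If RH is true and $T=\frac4c\sqrt{\log x}$, then
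\be\label{explicit}
m_2(x)=M(\log x)-\frac{\sqrt T}{\log T}\bigg(\frac23Z(3/2)+\sum_\rho\frac{Z(1+\rho)}{\rho(1+\rho)}T^{i\gamma}+o(1)\bigg).
\ee
\end{thm}

\begin{thm}\label{omega}
If RH is false, then $m_2(x)-M(\log x)=\Omega_\pm\big((\log x)^{\sigma/2}\big)$ for every $\sigma<\Theta$.
\end{thm}

On RH we have $\sum_\rho|\rho|^{-2}<0.05$ and $|Z(1+\rho)|\le Z(3/2)$. So \eqref{explicit} gives
\[
M(\log x)-m_2(x)\asymp\frac{(\log x)^{1/4}}{\log_2x},
\]
the left side being positive for large $x$. Thus the exponent $\Theta/2$ is best possible whether or not RH holds. Since $M$ is nondecreasing, we also obtain a criterion.

\begin{cor}
The following are equivalent:
\begin{enumerate}
\item the Riemann hypothesis;
\item $\log d(d(n))<M(\log n)$ for all sufficiently large $n$;
\item $m_2(x)=M(\log x)+O((\log x)^{1/4})$.
\end{enumerate}
\end{cor}

A recent preprint \cite{OAI} announces that $\Theta\le7/8$. With that result, Theorem \ref{error} gives the error term $O((\log x)^{7/16}(\log_2x)^2)$, and the last case in the proof of Theorem \ref{omega} cannot occur. Our proofs do not use it.

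The Corollary is modelled on the criteria of Robin \cite{Ro} for the sum of divisors, and of Massias, Nicolas and Robin \cite{MNR} for Landau's function. Integers of the shape \eqref{construction} were used in \cite{BEFS}, and our upper bound adapts the multiplier behind Ramanujan's superior highly composite numbers. The main difficulty lies in Theorem \ref{omega}. The remainder is not a Mellin convolution, so Landau's oscillation theorem does not apply directly, and we cannot exclude that $Z(1+\rho)=0$ for some zero $\rho$.

\section{The continuous problem}

{\bf Notation and standard estimates.} Put $E(y)=\pi(y)-\Li(y)$. For large $y$ we have the classical bounds
\be\label{pnt}
E(y)\ll ye^{-a(\log y)^{3/5}(\log_2y)^{-1/5}},\qquad E(y)\ll y^\Theta\log y.
\ee
For $0<s\le\lambda_1$ let $\nu(s)=\#\{j:\lambda_j>s\}\le1/s$. Then
\be\label{g}
g(s)=\int_s^{\lambda_1}\nu(v)\,dv=\max_{k=0,1,2,\ldots}\big(\log(k+1)-ks\big),\qquad 0\le g(s)-\log\frac1{es}\le s,
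\ee
and $g(s)=\lambda_1-s$ on $[\lambda_2,\lambda_1]$. Put
\[
\mu(s)=\frac1s\int_0^s\log g(v)\,dv,\qquad \mu_j=\mu(\lambda_j).
\]
Since $g$ is strictly decreasing, $\mu'<0$. Also $\mu(s)\to\infty$ as $s\to0$.

Throughout, $L_0$ is large and
\[
\xi=e^{-2L_0/3},\qquad I=[\xi,\lambda_1],\qquad \cD=\{L\in\mathbb C:|L-L_0|<L_0/10\}.
\]
For $L\in\cD$ we write $T=e^L$ and $z=1/L$. A prime on a function of $(s,L)$ means $\partial/\partial s$. We continue $\Li(e^w)$ analytically to $\Re w>0$. For large $w$ with $|\arg w|\le\pi/3$ we may write $\Li(e^w)=e^{w+\chi(w)}/w$, where $\chi(w)=1/w+\cdots$ has an asymptotic expansion in powers of $1/w$.

The first lemma solves the Lagrange equations for $M$, slightly modified at the endpoints.

\begin{lem}\label{model}
There are functions $h,U$, continuous in $s\in I$, holomorphic in $L\in\cD$ and real for real $L$, with
\be\label{size}
h=\log(\xi+g(s))+O(1),\qquad \log U=\log s+O(1),
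\ee
such that $b=L+h$, $Y=TU$ and $r=L+\log U$ satisfy
\be\label{EL}
Y(s)=T\xi+TL\int_\xi^s\frac{dv}{b(v)},\qquad
\Li(e^{b(s)})=\frac{T\xi}L+\int_s^{\lambda_1}\frac{\nu(v)Y'(v)}{r(v)}\,dv.
\ee
\end{lem}

\begin{proof}
Let $h_0=\log(\xi+g)$. For continuous $h:I\to\mathbb C$ with $\|h-h_0\|_\infty\le10$, define
\begin{gather*}
U(s)=\xi+\int_\xi^s\frac{dv}{1+zh},\qquad W(s)=\xi+\int_s^{\lambda_1}\frac{\nu\,dv}{(1+zh)(1+z\log U)},\\
\cT h=\log W+\log(1+zh)-\chi(L+h).
\end{gather*}
We have $|zL_0-1|\le1/9$ and $-2L_0/3\le h_0\le\log L_0$. So $1+zh$ lies in the region $\frac14\le|w|\le2$, $|\arg w|\le\frac14$. By averaging, $|\arg U|\le\frac14$ and $|U|\asymp s$, and hence $1+z\log U$ lies in the same region. Averaging again, $|\arg W|\le\frac12$ and $\frac15\le|W|/(\xi+g)\le16$. Therefore $\|\cT h-h_0\|_\infty\le10$.

If $h$ changes by at most $\eta$, then each of $1+zh$, $U/s$, $W/(\xi+g)$, their logarithms, and $\chi(L+h)$ changes by $O(|z|\eta)$. Thus $\cT$ is a contraction, and its fixed point $h$ satisfies
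\be\label{iterates}
\|h-\cT^kh_0\|_\infty\ll_k|z|^k.
\ee
The iterates are holomorphic in $L$, real for real $L$, and uniformly convergent. Finally, $\cT h=h$ says that $\Li(e^b)=TW/L$, which gives \eqref{EL}.
\end{proof}

Let $\Lambda(s)=-\log(s(\lambda_1-s))$. Call a function $F(s,L)$, which may also depend on $L_0$, \emph{regular} if there are measurable functions $F_k$ on $(0,\lambda_1)$, independent of $L$ and $L_0$, such that for every $K\ge0$ and some $A=A(K)$,
\[
F_K\ll_K\Lambda^A,\qquad F-\sum_{k<K}F_kz^k\ll_K|z|^K\Lambda^A\quad(\xi\le s<\lambda_1,\ L\in\cD).
\]

\begin{lem}\label{regular}
The functions $h$, $e^h$, $U/s$, $\log U$, $L/b$ and $L/r$ are regular. For some $A$,
\be\label{first}
h=\log g+O(|z|\Lambda^A),\qquad U/s=1-z\mu(s)+O(|z|^2\Lambda^A).
\ee
Moreover $U=s-zs\mu(s)+O(|z|^2)$ uniformly on $I$.
\end{lem}

\begin{proof}
Sums and products of regular functions are regular. Suppose that $F$ is regular, that $f$ has an asymptotic power series at $0$, and that a function of size $L_0^{O(1)}$ equals $f(zF)$ wherever $|zF|$ is small. Then that function is regular. Indeed, where $|zF|$ is small we substitute one expansion in the other. Elsewhere $|z|\Lambda^{A(0)}\gg1$, and the required bounds are trivial.

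By considering separately the points where $\min(s,g(s))\ge\sqrt\xi$ and the others, where $\Lambda\gg L_0$, we see that $\xi/s$, $\xi/(\xi+g)$ and $h_0-\log g$ are regular with all coefficients zero. Also
\[
\frac1s\int_0^s\Lambda^A\,dv\ll_A\Lambda(s)^A,\qquad \frac1{g(s)}\int_s^{\lambda_1}\nu\Lambda^A\,dv\ll_A\Lambda(s)^A.
\]
Hence $s^{-1}\int_\xi^sF$ and $(\xi+g)^{-1}\int_s^{\lambda_1}\nu F$ are regular whenever $F$ is.

It follows that a regular $h$ in the domain of $\cT$ gives regular functions $U/s$ and $W/(\xi+g)$ with leading coefficient $1$. Then $\cT h$ is regular with leading coefficient $\log g$. So every $\cT^kh_0$ is regular. By \eqref{iterates} their coefficients stabilize, and the fixed point is regular. The other assertions follow from the same rules and from $U'=1-z\log g+O(|z|^2\Lambda^A)$.
\end{proof}

\section{The lower and upper bounds}

In this section and the next, $L\in\cD$ is real, so that $T^{1/4}\le T\xi\le T^{13/33}$. In \eqref{GX} we take $J=\nu(\xi)$ and $y_j=Y(\lambda_j)\asymp T/j$. Put $\eps=1/(TL)$, $M_\pi(X)=m_2(e^X)$ and $M_\Li=M$. For $\Pi\in\{\pi,\Li\}$ let
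\begin{gather*}
\Pi^*(t)=\int(t-\log y)_+\,d\Pi(y)=\int_0^t\Pi(e^u)\,du,\\
\Phi_\Pi=\int_I\Big(\nu\,\Pi(Y)+\frac{\Pi^*(b)}b\Big)ds.
\end{gather*}
For $A\ge0$ (an integer if $\Pi=\pi$) we have Young's inequality
\be\label{young}
tA\le C_\Pi(A)+\Pi^*(t).
\ee
The errors will be measured by
\[
R=1+\sup_{2\le y\le TL^2}\frac{|E(y)|}{\sqrt y},\qquad Q_\Li=T^{2/5},\qquad Q_\pi=T^{2/5}+R^2L^3.
\]
By \eqref{pnt}, with a new value of $a$,
\be\label{R}
R\ll\min\big\{\sqrt T\,e^{-aL^{3/5}(\log L)^{-1/5}},\ T^{\Theta-1/2}L^2\big\}.
\ee

\begin{lem}\label{lower}
We have $M_\Pi(X_\Pi)\ge\eps X_\Pi+\Phi_\Pi-O(Q_\Pi)$. Furthermore,
\be\label{X}
X_\Li=T^2\int_I\frac{e^h\,ds}{1+zh}+O(T^{7/5}),\qquad X_\pi\sim X_\Li\sim\tfrac12Z(2)T^2.
\ee
\end{lem}

\begin{proof}
Write $A=A_\Pi(Y(s))$ and $w=e^{b(s)}\asymp T(\xi+g(s))$. By \eqref{construction} or the definition of $M$,
\[
M_\Pi(X_\Pi)\ge G_\Pi\ge\sum_{j\le J}\int_\xi^{\lambda_j}\Pi(y_j)\,ds=\int_I(\nu\,\Pi(Y)+A)\,ds.
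\]
For every $v$ we have $A_\Pi(v)\ll T$, and so $C_\Pi(A_\Pi(v))\ll TL$. Using this for $v\le T\xi$, and substituting $v=Y(s)$ otherwise, we get
\be\label{cost}
\eps X_\Pi=\int_I\frac{C_\Pi(A)}b\,ds+O(T\xi).
\ee
It remains to bound $\int_I\Gamma\,ds/b$, where $\Gamma=C_\Pi(A)+\Pi^*(b)-bA$.

If $\Pi=\Li$, then $A=\Li(w)-T\xi/L$ by \eqref{EL}. Hence
\[
\Gamma=\int_{\Li^{-1}(A)}^w(b-\log y)\,d\Li(y)\ll T\xi,\qquad C_\Li(A)=w+O(T\xi).
\]
If $\Pi=\pi$, comparison with the previous case gives
\[
|A-\pi(w)|\ll T\xi+R\sqrt w+R\sum_{\lambda_j>s}\sqrt{y_j}\ll R\sqrt{T/s}.
\]
Now $\Gamma$ is the sum of $|\log(p_i/w)|$ over the $|A-\pi(w)|$ indices $i$ between $A$ and $\pi(w)$. For these indices $p_i\ll TL$ and $|\Li(p_i)-\Li(w)|\ll R\sqrt{TL/s}$. Therefore
\[
|\log(p_i/w)|\ll\frac{L|p_i-w|}w\ll\frac{RL^{5/2}\sqrt{T/s}}w,
\]
and
\[
\int_I\frac\Gamma b\,ds\ll R^2L^{3/2}\int_I\frac{ds}{s(\xi+g)}\ll R^2L^3.
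\]
We also have $C_\pi(A)=\sum_{p\le w}\log p+O(LR\sqrt{T/s})$. So \eqref{X} follows from \eqref{cost}, \eqref{R}, Lemma \ref{regular} and $\int_0^{\lambda_1}g=Z(2)/2$.
\end{proof}

\begin{lem}\label{upper}
Uniformly for $X\ge0$, we have $M_\Pi(X)\le\eps X+\Phi_\Pi+O(T^{2/5})$.
\end{lem}

\begin{proof}
Extend $Y$ linearly to $[0,\xi]$, with $Y(0)=1$. Define a continuous function $B$ on $[1,\infty)$ by $\eps B(Y(s))=s$ for $0\le s\le\lambda_1$, and $B'(v)=\log2$ for $v>y_1$. Then $B'(Y(s))=b(s)$ for $\xi<s<\lambda_1$. Also $\log2\le B'\le2L$ everywhere, and $B'=L+o(1)\ge L$ on $(1,T\xi)$.

For integers $2\le k\le l$ we claim that
\be\label{super}
B(kl)\ge B(k)+B(l).
\ee
Indeed, $B(k)\le2L(k-1)$, while $B(kl)-B(l)\ge(k-1)l\inf_{[l,kl]}B'$. If $l\ge3L$, we use $B'\ge\log2$. Otherwise $kl<T\xi$, and we use $B'\ge L$.

By \eqref{g} and the substitution $v=Y(s)$,
\[
\Psi_\Pi:=\int g(\eps B(y))\,d\Pi(y)+\int_1^\infty\Pi^*(B'(v))\,dv=\Phi_\Pi+O(T\xi).
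\]
The error comes from $s<\xi$, where $\Pi(Y(s))\ll Y(s)-1\le Ts$.

Let $n=\prod p^{\alpha_p}$ and $d(n)=\prod q^{a_q}$ be the prime factorizations. By \eqref{super},
\[
\sum_qa_qB(q)\le\sum_pB(\alpha_p+1)\le\sum_p\Big(\alpha_p\log p+\int_1^\infty(B'(v)-\log p)_+\,dv\Big).
\]
Since $\log(a_q+1)\le g(\eps B(q))+\eps a_qB(q)$, we conclude that $\log d(d(n))\le\eps\log n+\Psi_\pi$.

Similarly, any sequence in the definition of $M$ satisfies
\begin{align*}
G_\Li&\le\sum_j\int_2^{y_j}\big((\lambda_j-\eps B)_++\eps B\big)\,d\Li\\
&\le\int g(\eps B)\,d\Li+\eps\int_1^\infty B'(v)A_\Li(v)\,dv.
\end{align*}
By \eqref{young}, this is at most $\eps X_\Li+\Psi_\Li$.
\end{proof}

Put $\cE(X)=m_2(e^X)-M(X)$ and
\be\label{Delta}
\Delta(L)=\Phi_\pi-\Phi_\Li=\int_I\Big(\nu E(Y)+\frac1b\int_{\log2}^bE(e^u)\,du\Big)ds.
\ee
The two lemmas give
\be\label{compare}
\cE(X_\Li)\le\Delta(L)+O(T^{2/5}),\qquad \cE(X_\pi)\ge\Delta(L)-O(Q_\pi).
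\ee

\begin{lem}\label{allX}
Let $X$ be large and $L_0=\log(4\sqrt X/c)$. There is an $L=L_0+O(1/L_0)$ with $X_\Li=X$. There is also an $L=L_0+o(1)$ with $\cE(X)\ge\Delta(L)-O(Q_\pi)$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{X}, Lemma \ref{regular} and the continuity of $X_\Li$ in $L$. For the second, move $L$ across $[L_0-1,L_0+1]$ in steps so small that each $y_j$ changes by less than $1$. In one step, $A_\pi(v)$ changes by at most $\#\{j:v\le y_j+1\}$. So $X_\pi$ changes by $O(L\sum_jy_j)=O(TL^2)$. By \eqref{X}, some $L=L_0+o(1)$ therefore has $0\le\eps(X-X_\pi)\ll L$. Now use $M_\pi(X)\ge M_\pi(X_\pi)$, Lemma \ref{lower} for $\pi$, and Lemma \ref{upper} for $\Li$.
\end{proof}

\section{Proof of Theorems \ref{expansion} and \ref{error}}

\begin{proof}[Proof of Theorem \ref{error}]
From \eqref{Delta} and \eqref{size} we get $\Delta(L)\ll R\sqrt T$, and \eqref{R} gives $Q_\pi\ll R\sqrt T$. The first assertion follows from \eqref{R}, \eqref{compare} and Lemma \ref{allX}.

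Now assume RH, so that $Q_\pi\ll T^{2/5}$. With $\psi$ denoting Chebyshev's function, we have (see \cite[Chapters 12 and 13]{MV})
\begin{gather*}
E(y)=\frac{\psi(y)-y-\sqrt y}{\log y}+O\Big(\frac{\sqrt y}{\log^2y}\Big),\qquad \int_y^{2y}(\psi(v)-v)^2dv\ll y^2,\\
\int_2^y(\psi(v)-v)\,dv=-\sum_\rho\frac{y^{1+\rho}}{\rho(1+\rho)}+O(y).
\end{gather*}
Consequently $\int_2^yE(v)^2dv\ll y^2/\log^2y$, and
\be\label{E1}
E_1(y):=\int_2^yE(v)\,dv=-\frac{y^{3/2}}{\log y}\Big(\frac23+\sum_\rho\frac{y^{i\gamma}}{\rho(1+\rho)}+o(1)\Big).
\ee
By partial integration, the second term in \eqref{Delta} contributes $O(\sqrt T/L^2)$. Since $U'(1+zh)=1$, the first contributes
\[
\frac1T\sum_{j\le J}\big(E_1(y_j)-E_1(T\xi)\big)+z\int_I\nu hU'E(Y)\,ds.
\]
By Cauchy--Schwarz, a dyadic range $s\asymp2^{-k}$, $k\ge1$, contributes $O(k2^{-k/2}\sqrt T/L)$ to the last integral. Also $JE_1(T\xi)/T\ll\sqrt{T\xi}$. Hence
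\[
\Delta(L)=\frac1T\sum_{j\le J}E_1(y_j)+O(\sqrt T/L^2).
\]
Here $E_1(y_j)\ll(T/j)^{3/2}/L$, and $y_j\sim T\lambda_j$ for fixed $j$ by Lemma \ref{regular}. The sum in \eqref{E1} is bounded and uniformly continuous in $\log y$. By dominated convergence, $\Delta(L)$ equals the second term on the right of \eqref{explicit}, including its sign. This remains true if $L$ changes by $o(1)$. So \eqref{compare} and Lemma \ref{allX} give \eqref{explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
By Theorem \ref{error} it suffices to expand $M(X)$. Choose $L_0$ and $L$ by Lemma \ref{allX}, with $X_\Li=X$. Lemmas \ref{lower} and \ref{upper} give
\[
M(X)=\frac X{TL}+\Phi_\Li+O(T^{2/5}).
\]
We have $\Li(Y)=Ye^{\chi(r)}/r$ and $\Li^*(b)=e^b(e^{\chi(b)}-1)+2$, and all powers of $\Lambda$ are integrable. So by \eqref{X} and Lemma \ref{regular}, both $X/T^2$ and $L\Phi_\Li/T$ have asymptotic expansions in powers of $z$, with leading term $Z(2)/2$. Taking the logarithm of the first and inverting, we see that $2L-\log X$, $z$ and $T/\sqrt X$ have expansions in powers of $1/\log X$. This proves the existence of the $c_k$.

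To find $c_0$ and $c_1$, note that by \eqref{first},
\begin{align*}
\frac{L\Phi_\Li}T&=\int_0^{\lambda_1}\big(\nu s+z\nu s(1-\mu-\log s)+zg\big)\,ds+O(z^2)\\
&=\tfrac12Z(2)-zV+O(z^2),\qquad V:=\int_0^{\lambda_1}g\,(\log(sg)-1)\,ds.
\end{align*}
In the second line we integrated by parts, using $\nu=-g'$. Since $X=\frac12Z(2)e^{2L_0}$ and $L=L_0+O(z)$, the terms linear in $L-L_0$ cancel, and
\[
M(X)=\frac{e^{L_0}}{L_0}\Big(Z(2)-\frac V{L_0}+O(L_0^{-2})\Big).
\]
As $2L_0=\log X+\log(16/c^2)$, we get $c_0=c$ and $c_1=-c\log(16/c^2)-16V/c$. This is the stated value, because $\int g=c^2/16$. The lower bound for $c_1$ follows from $sg(s)\le\sum_j\lambda_j^2/4=c^2/32$.
\end{proof}

\section{Proof of Theorem \ref{omega}}

Let $\cZ$ consist of the zeros with $\beta>1/2$ and $0<\gamma\le e^{2L_0}$. They satisfy $\sum_{\cZ}1/\gamma\ll L_0^2$. They also have $\gamma>10^5$, since RH has been verified to a much greater height \cite{PT}. For $\Re w\ge\log2$ put
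\[
e_\rho(w)=-\int_w^{w+i\infty}\frac{e^{\rho v}}v\,dv,\qquad f_\rho(w)=e_\rho(w)-\frac{e^{\rho w}}{\rho w}.
\]
Then $wf_\rho(w)$ is a primitive of $e_\rho(w)$, and partial integration gives
\be\label{ef}
f_\rho(w)=\frac{e^{\rho w}}{\rho^2w^2}+O\Big(\frac{|e^{\rho w}|}{(\gamma\Re w)^3}\Big).
\ee
The truncated explicit formula for $\psi$ and partial summation yield
\be\label{EF}
E(e^u)=-2\Re\sum_{\rho\in\cZ}e_\rho(u)+O(e^{u/2}L_0^2)\qquad(\log2\le u\le2L_0).
\ee
For $L\in\cD$ define
\[
F_\rho(L)=\int_I\big(\nu e_\rho(r)+f_\rho(b)\big)ds,\qquad S(L)=\sum_{\rho\in\cZ}F_\rho(L).
\]
For real $L$ put $D(L)=-2\Re S(L)$. By \eqref{Delta} and \eqref{EF},
\be\label{DD}
\Delta(L)=D(L)+O(\sqrt TL^2).
\ee
If $|L-L_0|\le L_0/20$, then \eqref{size} and Cauchy's inequality show that the $L$-derivatives of $h$ and $\log U$ are $O(1/L_0)$. Their imaginary parts are therefore $O(|\Im L|/L_0)$, and in this disc
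\be\label{Fbound}
F_\rho(L)\ll\gamma^{-1}\exp\big(\beta\Re L-\gamma\Im L+O(\gamma|\Im L|/L_0)\big).
\ee

The next two lemmas show that a zero makes itself felt even if $Z(1+\rho)=0$.

\begin{lem}\label{numerical}
We have $\lambda_1^{3/2}(1-\mu_1)-\sum_{j\ge2}\lambda_j^{3/2}|1-\mu_j|>0.05$.
\end{lem}

\begin{proof}
For $\ell=\log(1/s)>1$, \eqref{g}, partial integration and Jensen's inequality give
\[
\log(\ell+s/2)\ge\mu(s)\ge\log(\ell-1)+\int_0^\infty\frac{e^{-v}\,dv}{\ell-1+v}\ge\log(\ell-1)+\frac1\ell.
\]
Thus $0.395<\mu_6<0.667$ and $0.91<\mu_{15}<1.03$. On $[\lambda_{j+1},\lambda_j]$ we have $g(s)=\log(j+1)-js$. The integrals of $\log g$ over these intervals for $j=1,\ldots,5$ are, to within $10^{-4}$,
\[
-0.6461,\quad-0.1080,\quad-0.0311,\quad-0.0093,\quad-0.0015.
\]
Hence $\mu_1<-0.99$, $\mu_2>-0.23$, $\mu_3>0.06$, $\mu_4>0.22$ and $\mu_5>0.32$. So the term $j=1$ exceeds $1.14$, and the terms $2\le j\le5$ total less than $0.6$.

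For the others we use $\lambda_j^{3/2}\le\int_j^{j+1}v^{-3/2}dv$. The terms $6\le j\le14$ total at most $0.61\int_6^{15}v^{-3/2}dv<0.19$. For $j\ge15$ and $j\le v\le j+1$, the bound $1/\lambda_j\le j+\frac12$ gives $0.91<\mu_j\le\log(\log v+\frac1{15})$. Using the tangent to the logarithm at $5$, we get $|1-\mu_j|\le\frac15\log v-0.377$. These terms therefore total at most
\[
\int_{15}^\infty\big(\tfrac15\log v-0.377\big)v^{-3/2}dv<0.3.\qedhere
\]
\end{proof}

\begin{lem}\label{nonzero}
Fix $\rho$ with $\frac12<\beta<1$ and $\gamma>10^5$. If $L_0$ is large enough, then $|F_\rho(L)|\gg_\rho|e^{\rho L}|L_0^{-2}$ for all $L\in\cD$.
\end{lem}

\begin{proof}
By \eqref{ef} and Lemma \ref{regular}, $\rho Le^{-\rho L}F_\rho(L)=V_0+V_1z+O_\rho(|z|^2)$, where
\[
V_0=\int\nu s^\rho\,ds=\frac{Z(1+\rho)}{1+\rho},\qquad
V_1=\frac{V_0}\rho-\int\nu s^\rho(\rho\mu+\log s)\,ds+\frac1\rho\int g^\rho\,ds.
\]
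The integrals are over $(0,\lambda_1)$. We must show that $V_0$ and $V_1$ are not both zero. If $V_0=0$, partial integration on each interval $(0,\lambda_j)$ gives
\[
V_1=\sum_j\lambda_j^{1+\rho}(1-\mu_j)+\int\nu s^\rho\log(g/s)\,ds+\frac1\rho\int g^\rho\,ds.
\]
By Lemma \ref{numerical}, the sum has modulus at least $0.05\lambda_1^{\beta-1/2}>0.04$. The last term has modulus at most $2/\gamma$.

In the middle term, the points within $10^{-8}$ of an endpoint contribute less than $0.01$, since $\nu s^\beta\le s^{-1/2}$. On the remaining interval $\log(g/s)$ is monotone and at most $22$ in modulus. The integral of $s^\rho$ over any subinterval of $(0,\lambda_j)$ is at most $2\lambda_j^{3/2}/\gamma$ in modulus. So this interval contributes at most $132Z(3/2)/\gamma\le264/\gamma$. Altogether $|V_1|>0.02$.
\end{proof}

The following lemma takes the place of Landau's theorem.

\begin{lem}\label{landau}
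Let $0\le\sigma\le1$ and $K\ge e^{-L_0}$, and let $L_1$ be real with $|L_1-L_0|\le L_0/100$. Suppose that, for one choice of sign, $\pm D(L)\le Ke^{\sigma L}$ throughout $\mathcal I=[L_1-L_0/50,L_1+L_0/50]$. Then for fixed $0<\theta<1/100$,
\[
\int_{L_1-1}^{L_1+1}|D(L)|e^{-\sigma L}\,dL\ll KL_0,\qquad S(L_1+i\theta L_0)\ll_\theta Ke^{\sigma L_1}.
\]
\end{lem}

\begin{proof}
Let $G(L)=\exp(-\sigma L-10^4(L-L_1)^2/L_0)$, and consider the rectangle in the upper half-plane with base $\mathcal I$ and height $L_0/50$. In it $S(L)\ll L_0^2\exp(\Re L-5\cdot10^4\Im L)$, by \eqref{Fbound}. So $SG\ll e^{-2L_0}$ on the three sides other than the base. By Cauchy's theorem, $\int_{\mathcal I}DG\ll e^{-L_0}$. Since $|D|=2(\pm D)_+\mp D$, we obtain $\int_{\mathcal I}|D|G\ll KL_0$. This proves the first bound.

Let $L^*=L_1+i\theta L_0$. Integrate $SG/(L-L^*)$ and $SG/(L-\overline{L^*})$ around the rectangle, and add the first result to the conjugate of the second. This gives
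\[
2\pi i\,S(L^*)G(L^*)=-\int_{\mathcal I}\frac{D(L)G(L)}{L-L^*}\,dL+O(e^{-L_0})\ll_\theta K.
\]
As $|G(L^*)|\ge e^{-\sigma L_1}$, the second bound follows.
\end{proof}

Suppose from now on that Theorem \ref{omega} fails. Then for some $\sigma\in(\frac12,\Theta)$ and one choice of sign, $\pm\cE(X)\le X^{\sigma/2}$ for all large $X$. By \eqref{X}, \eqref{compare} and \eqref{DD},
\be\label{hyp}
\pm D(L)\le O(T^\sigma+R^2L^3)
\ee
for all large $L_0$ and all real $L\in\cD$.

\begin{proof}[Proof of Theorem \ref{omega} when $\Theta<1$]
Increasing $\sigma$, we may assume that $\sigma>2\Theta-1$. By \eqref{R} and \eqref{hyp}, Lemma \ref{landau} applies with $K=O(1)$ and $L_1=L_0$.

Choose $\theta\in(0,1/100)$ so small that $m=\max_{\gamma>0}(\beta-\theta\gamma)>\sigma$. By avoiding countably many $\theta$, we may assume that the maximum is attained at only one point $\rho_0$, possibly a multiple zero. At $L=L_0(1+i\theta)$, Lemma \ref{nonzero} gives $|F_{\rho_0}(L)|\gg e^{mL_0}L_0^{-2}$. By \eqref{Fbound}, the zeros with $\gamma>4/\theta$ contribute $O(1)$ to $S(L)$. The finitely many others different from $\rho_0$ contribute $O(e^{m'L_0})$ for some $m'<m$. Hence $|S(L)|\gg e^{mL_0}L_0^{-2}$, which contradicts Lemma \ref{landau} as $L_0\to\infty$.
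\end{proof}

When $\Theta=1$, the term $R^2L^3$ can outweigh any fixed zero, and we must use zeros which vary with $L_0$. We combine a Gaussian weight with power sums, as in Pintz's work on the prime number theorem (see \cite{Pi} and the references there). We need the following standard results.
\begin{enumerate}
\item[(a)] $(1-\beta)\log\gamma\to\infty$ as $\gamma\to\infty$ \cite[Chapter 6]{Ti}.
\item[(b)] There are $O(H^{3\delta}\log^5H)$ zeros with $\beta\ge1-\delta$ and $0<\gamma\le H$ \cite[Chapter 9]{Ti}.
\item[(c)] For $1/\log H\le\eta\le1/4$, there are $O(\eta\log H)$ zeros with $|\rho-1-iH|\le\eta$ \cite[\S6]{Bo}.
\item[(d)] Given $z_1,\ldots,z_N\in\mathbb C$ and an integer $m\ge0$, some integer $k\in(m,m+N]$ has $|\sum_iz_i^k|\ge\big(\frac N{8e(m+N)}\big)^N\max_i|z_i|^k$ \cite[Chapter 5]{Mo}.
\item[(e)] If $\phi$ is real and $|\phi''|\ge\eta>0$ on an interval, then the integral of $fe^{i\phi}$ over it is $O(\eta^{-1/2}(\sup|f|+\int|f'|))$. This follows from \cite[Lemma 4.4]{Ti}.
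\end{enumerate}

\begin{proof}[Proof of Theorem \ref{omega} when $\Theta=1$]
\emph{Choice of $L_0$.} Write $\delta=1-\beta$. Among the zeros with $\gamma>0$ and $\delta\le\eta$, choose $\rho_0=1-\delta_0+iH$ with $\delta\log\gamma$ minimal. This is possible by (a). We let $\eta\to0$, so that $\delta_0\to0$ and $H\to\infty$. Put $L_0=4\delta_0^{-1}\log H$. Then $L_0=H^{o(1)}$ and $H=e^{o(L_0)}$.

Every zero with $\gamma>0$ has $\delta\ge\delta_0\min(1,\log H/\log\gamma)$, and hence $e^{-\delta L_0}/\gamma\le H^{-4}$. We deduce that
\be\label{sums}
\sum_{\rho\in\cZ}\frac{e^{-0.96\delta L_0}}\gamma\ll H^{-3.8},\qquad
\sum_{\substack{\rho\in\cZ\\H/2\le\gamma\le2H}}e^{-0.96\delta L_0}\ll H^{-3.8}.
\ee
Indeed, the zeros with $\delta\ge2\delta_0$ contribute $O(H^{-6})$ to either sum. By (b), those with $\delta<2\delta_0$ and $\gamma>H^5$ contribute $O(H^{-4})$. Again by (b), only $H^{o(1)}$ terms remain, and each is at most $H^{-3.84+o(1)}$.

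For real $L\in\cD$ with $L\ge0.96L_0$, \eqref{EF} and \eqref{sums} give $R\ll L\sqrt TH^{-3.8}$. So \eqref{hyp} implies $\pm D(L)\le H^{-7}e^L$. Applying Lemma \ref{landau} with exponent $1$ and summing over $L_1$, we get
\be\label{L1}
\int_{0.99L_0}^{1.01L_0}|D(L)|e^{-L}\,dL\le H^{-7+o(1)}.
\ee

We shall contradict this by isolating the point $s=\lambda_2$. The variable $u=r(\lambda_2,L)=L+O(1)$ has $du/dL=1+O(1/L_0)$ for $|L-L_0|\le L_0/20$. So $L$ is a holomorphic function of $u$ for $|u-L_0|\le L_0/25$. Let
\[
\kappa(s)=\frac1{rr'}=\frac{Ub}{Lr},\qquad\text{so that}\quad|\kappa(s)|\asymp s/L_0.
\]
For $L_0\le t\le1.001L_0$ define
\[
\langle F\rangle=\frac1{\sqrt{4\pi t}}\int_{t-L_0/200}^{t+L_0/200}\frac{F(L)}{\kappa(\lambda_2)}\exp\Big(-(1+iH)u-\frac{(u-t)^2}{4t}\Big)du.
\]
By \eqref{L1},
\be\label{small}
|\langle D\rangle|\le H^{-7+o(1)}.
\ee

\emph{Zeros far from height $H$.} In $\langle F_\rho\rangle$, move the path to $\Im u=1$ if $\gamma>2H$, and to $\Im u=-1$ if $\gamma<H/2$. For the conjugate terms $\overline{F_\rho(\bar L)}$, move it to $\Im u=-1$ in all cases. By \eqref{Fbound}, the integrand is $O(\gamma^{-1}L_0e^{-H/3})$ on the new horizontal path and $O(\gamma^{-1}L_0e^{-10^{-6}L_0})$ on the vertical pieces. Hence
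\be\label{near}
\langle D\rangle=-\sum_{\substack{\rho\in\cZ\\H/2\le\gamma\le2H}}\langle F_\rho\rangle+O(H^{-10}).
\ee

\emph{Zeros with $H/2\le\gamma\le2H$.} Differentiating \eqref{EL} gives $b'=-\nu TLe^{-b}/r$, except at the points $\lambda_j$. It follows that $\kappa'\ll1+1/(\xi+g)$ for $L\in\cD$. We claim that, for real $L$,
\be\label{parts}
F_\rho=\frac1{\rho^2}\Big(\sum_{j\le J}\kappa(\lambda_j)e^{\rho r(\lambda_j)}-\int_I\nu\kappa'e^{\rho r}ds\Big)+O(T^\beta H^{-3+o(1)}).
\ee
To see this, insert \eqref{ef} in the definition of $F_\rho$. The term $\int_I\nu e^{\rho r}ds/(\rho r)$ equals $\rho^{-2}\sum_j\int_\xi^{\lambda_j}\kappa\,d(e^{\rho r})$. Partial integration gives the main term of \eqref{parts}, with a contribution $O((T\xi)^\beta)$ from $s=\xi$. The same calculation with $\kappa/r$ in place of $\kappa$ gives $\int_I\nu e^{\rho r}r^{-2}ds\ll T^\beta H^{-1+o(1)}$. Lastly,
\[
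\int_I\frac{e^{\rho b}}{b^2}\,ds=-\frac1{(\rho+1)TL}\int_I\frac r{\nu b^2}\,d(e^{(\rho+1)b})\ll T^\beta H^{-1+o(1)},
\]
because $r/(\nu b^2)$ is bounded and increasing on $[\xi,\lambda_1)$. This proves \eqref{parts}.

Next write $r(s)=u+\log(s/\lambda_2)+\phi_s$, where $\phi_s=\log(U(s)/s)-\log(U(\lambda_2)/\lambda_2)$. Uniformly for $\sqrt\xi\le s\le\lambda_1$ and $L\in\cD$,
\be\label{phase}
\phi_s=-(1+o(1))\,z\,(\mu(s)-\mu_2).
\ee
For $s$ near $\lambda_2$ this holds because $\partial_s\phi_s=-z\mu'(s)+O(|z|^2)$, by \eqref{first} and $U'=1/(1+zh)$. For $s$ bounded away from $0$ and $\lambda_2$ it follows from the last assertion of Lemma \ref{regular}. For small $s$, \eqref{size} gives $h=\log g+O(1)=O(\log L_0)$ on $[\xi,s]$. So $\phi_s=-z(\mu(s)-\mu_2+O(1))$, which suffices because $\mu(s)\to\infty$ as $s\to0$.

Apply Cauchy's inequality to the error in \eqref{phase}, on discs of radius $L_0/50$. On the path of integration we obtain
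\[
\Big|\frac{\partial^2r(s)}{\partial u^2}\Big|=\frac{(2+o(1))|\mu(s)-\mu_2|}{u^3}\gg\frac{|s-\lambda_2|}{L_0^3}.
\]
By (e), with phase $\gamma r(s)-Hu$, every bounded holomorphic function $f$ on $\cD$ therefore satisfies
\[
\langle fe^{\rho r(s)}\rangle\ll\|f\|_\infty\,s^{1/2}|s-\lambda_2|^{-1/2}H^{-1/2+o(1)}e^{-0.96\delta L_0}\qquad(s\ge\sqrt\xi,\ s\ne\lambda_2).
\]
We use this in \eqref{parts} for the integral and for all $j\ne2$. The range $s<\sqrt\xi$ trivially contributes $O(\xi^{1/4}L_0^{O(1)})$. The term $j=2$ is a Gaussian integral, which we extend to the real line with an error exponentially small in $L_0$. Writing $w=\rho-1-iH$, we find that
\[
\langle F_\rho\rangle=\rho^{-2}e^{t(w+w^2)}+O\big(H^{-5/2+o(1)}e^{-0.96\delta L_0}+H^{-20}\big).
\]

\emph{The power sum.} Since $\delta<\frac12$, we have $\Re(w+w^2)\le-|w|^2$. So $|e^{t(w+w^2)}|\le H^{-16}$ if $|w|>2\sqrt{\delta_0}$. For the other zeros, $\rho^{-2}=-H^{-2}+O(H^{-3})$ and $|e^{t(w+w^2)}|\le e^{-0.96\delta L_0}$. By \eqref{near} and \eqref{sums},
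\[
\langle D\rangle=H^{-2}\sum_{|w|\le2\sqrt{\delta_0}}e^{t(w+w^2)}+O(H^{-6.2}).
\]
The sum includes $\rho_0$, and by (c) it has $N=o(\log H)$ terms. Apply (d) to the numbers $\exp(L_0(w+w^2)/m)$, with $m=1000N$. We obtain $t=kL_0/m\in[L_0,1.001L_0]$ for which the sum has modulus at least
\[
(8008e)^{-N}e^{-\delta_0t}\ge H^{-4.01}.
\]
Thus $|\langle D\rangle|\gg H^{-6.01}$, contrary to \eqref{small}.
\end{proof}

\end{document}
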